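\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Aw}{\mathcal{A}^\omega}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sw}{\mathcal{S}^{\omega,M}}
\newcommand{\Mw}{\mathcal{M}^{\omega,M}}
\newcommand{\QFAC}{\textup{\textsf{QF-AC}}}
\newcommand{\QFER}{\textup{\textsf{QF-ER}}}
\newcommand{\DC}{\textup{\textsf{DC}}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Sati}{\mathrm{Sat}_{\mathrm{int}}}
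\newcommand{\NFCP}{\mathrm{NFCP}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\app}{\mathrm{ap}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\wneg}{\mathrm{neg}}
\newcommand{\apx}[2]{\langle #1\rangle_{#2}}
\newcommand{\amodels}{\models_{\mathcal{A}}}

\begin{document}

\title{Logical metatheorems for fully saturated metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohlenbach, Neri and Wei [arXiv:2607.15958] showed that uniform bar-recursive bounds can be extracted from proofs about metric structures that use saturation for countably many positive bounded formulas with a fixed number of quantifier alternations. We remove both restrictions. Bound extraction holds for arbitrary positive bounded formulas, in the saturation schema as well as in the conclusion, and for $\beth_n^+$-saturation for every $n$. As an application, we obtain a metatheorem for a fully extensional system all of whose axioms are true over $\beth_\omega$-saturated models. Our saturation schema refers to extensional families of parameters, and we determine when this proviso is needed: for a complete theory it can be dropped if and only if the theory does not have the finite cover property, in a form adapted to positive bounded logic.
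\end{abstract}

\maketitle

\section{Introduction}

The logical metatheorems of proof mining \cite{Koh05,GeK08,Koh08} guarantee that a classical proof of a suitable $\forall\exists$-statement about abstract metric or normed spaces contains a computable bound which does not depend on the space. Model theory reaches similar uniformities through compactness \cite{AI13,DI17}. In positive bounded logic \cite{HI02}, that argument is summarized by the \emph{uniformity principle} \cite[Corollary 2.16]{KNW}. Let $\TT$ be a uniform theory, $\kappa$ an infinite cardinal and $\varphi_{z,n}$ positive bounded sentences. If every $\kappa$-saturated model of $\TT$ refutes, for each $z$, one of the $\varphi_{z,n}$, then $n$ can be bounded in terms of $z$ alone, over all models of $\TT$.

G\"unzel and Kohlenbach \cite{GuK16} connected the two methods for normed structures, with the uniform boundedness principle of \cite{Koh06} in the role of ultrapowers. Kohlenbach, Neri and Wei carried this over to metric structures and proved a proof-theoretic counterpart of the uniformity principle \cite[Theorem 3.51]{KNW}. If the hypothesis is provable in their system $\Aw[L,\TT]$ of analysis in all finite types, together with a saturation schema $\Sat$, then the proof yields a bar-recursive bound.

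This theorem is narrower than the model-theoretic principle in two respects. First, the formulas in an instance of $\Sat$, and also the $\varphi_{z,n}$, must have a fixed number of quantifier alternations. How to avoid this is left open in \cite[Remark 3.44]{KNW}. Second, $\Sat$ concerns only countable sets of formulas. The same remark suggests using objects of higher type to reach $\kappa>\aleph_1$. This needs care: we shall see that simply replacing the numerical index in the saturation schema by an index of type $1$ is inconsistent, already for linear orders.

In this paper we
\begin{itemize}
\item prove the bound extraction theorem with no restriction on quantifier rank, and with $\beth_n^+$-saturation for all $n$, that is, with index sets of every finite type over $\NN$;
\item deduce a metatheorem for proofs that use full extensionality together with this amount of saturation;
\item characterize the complete theories for which saturation may also be applied to non-extensional families.
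\end{itemize}

\subsection{Outline of the paper and statement of the results}

Section~\ref{sec:model} fixes the model-theoretic notation. In Section~\ref{sec:pt} we work in a system $\BB$ which extends $\Aw[L,\TT]$, together with the uniform boundedness axiom $F^X$ of \cite{KNW}, by uniform access to the symbols of $L$ and the axioms of $\TT$. We define in $\BB$ one satisfaction predicate $\Tr$ for all positive bounded formulas. With it we formulate a schema $\Sat^\omega$. It asserts the realization of every finitely satisfiable set of formulas whose parameters form an extensional family indexed by a finite type over $\NN$. The set may be defined by any formula of $\BB$. For numerical $z$, our main result (Theorem~\ref{thm:main}) reads as follows.

\begin{theorem}\label{thm:intro}
Let $\varphi_{z,n}$ be positive bounded sentences, of arbitrary quantifier rank, whose codes are given by a closed term of $\Aw$. From a proof
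\[
\BB+\Sat^\omega\vdash\forall z\,\exists n\,\neg\Tr(\varphi_{z,n})
\]
one can extract a bar-recursive $\Phi$ such that, for every model $M$ of $\TT$ and every $z$, there is $n\le\Phi(z)$ for which even the $2^{-\Phi(z)}$-approximation of $\varphi_{z,n}$ fails in $M$.
\end{theorem}

The full statement allows parameters of all admissible types and contains \cite[Theorem 3.51]{KNW}. Families of unbounded rank arise, for instance, in quantifier elimination, where $\varphi_{z,n}$ says that the $z$-th formula differs from the $n$-th quantifier-free one. The main step is that $\BB$ \emph{proves} $\Sat^\omega$. The reason is that $F^X$, which is false in the set-theoretic model, makes every extensional family separable.

Section~\ref{sec:ext} applies this to a system $\EE$ in which no false principle appears. It has full extensionality, dependent choice, and saturation for all families indexed by finite types over $\NN$. Theorem~\ref{thm:intro} remains true for $\EE$, with $z$ ranging over $\NN^\NN$ (Theorem~\ref{thm:ext}).

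In Section~\ref{sec:fcp} we consider saturation over $\BB$ for families that need not be extensional. For index type $1$, it proves that the structure does not have the finite cover property (Theorem~\ref{thm:fcp}). Conversely, when the finite cover property is absent, it is compatible with bound extraction for every index type (Theorem~\ref{thm:nfcp}).

\subsubsection*{Related work}
The elimination of bounded quantifiers by choice operators comes from \cite{GuK16,KNW}, where it is applied to one formula at a time. We iterate it inside the system. Obtaining saturation from a satisfaction predicate and overspill is a familiar device for models of arithmetic. Our separability argument combines the finite approximations behind the Kleene--Kreisel density theorem \cite{Kle59,Kre59} with the derivation of continuity from extensionality, as in Grilliot's trick \cite{Gri71} and \cite[Chapter 12]{Koh08}. Section~\ref{sec:ext} uses Luckhardt's elimination of extensionality \cite{Luc73}.

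Uniform boundedness and collection principles of higher type are treated in \cite{FO05,NOP}. They bound the witnesses, whereas saturation asks for finitely many of them. The strength of countable saturation in nonstandard arithmetic is determined in \cite{BBS17}. Section~\ref{sec:fcp} is a proof-theoretic analogue of the theorem of Keisler and Shelah that the theories without the finite cover property form the least class in Keisler's order \cite{Kei67}, \cite[Chapter VI]{She90}. See \cite{BGS99} for related characterizations and \cite{Kei22} for continuous logic.

\section{Positive bounded formulas and saturated structures}\label{sec:model}

We follow \cite{DI17} and \cite[Section 2.1]{KNW}. Throughout, $L$ is a countable Henson signature with finitely many sorts, one of which is the sort $s_\RR$ of the reals. An $L$-structure $M$ interprets each sort $s$ by a metric space with a base point $a_s$, and each function symbol by a map that is bounded and uniformly continuous on bounded sets. We write $d$ for all the metrics and put $|x|:=d(x,a_s)$.

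\emph{Positive bounded formulas} are built from $t\le r$ and $r\le t$, with $t$ a real-valued term and $r$ rational, by $\wedge$, $\vee$ and the quantifiers $\exists_r$, $\forall_r$ for rational $r>0$. Here $\exists_r$ ranges over $|x|\le r$ and $\forall_r$ ranges over $|x|<r$. The \emph{approximation} $\varphi^{(k)}$ results from $\varphi$ by replacing
\[
t\le r,\quad r\le t,\quad \exists_r,\quad \forall_r
\qquad\text{by}\qquad
t\le r+2^{-k},\quad r-2^{-k}\le t,\quad \exists_{r+2^{-k}},\quad\forall_{r-2^{-k}}.
\]
A subformula $\forall_rv\,\psi$ with $r\le 2^{-k}$ is replaced by $0\le1$. Thus $\varphi^{(k+1)}$ implies $\varphi^{(k)}$. For an assignment $\alpha$ of values to the variables, $M\amodels\varphi[\alpha]$ means that $M\models\varphi^{(k)}[\alpha]$ for all $k$. Models of a theory and elementary equivalence are understood in the sense of $\amodels$. We fix a \emph{uniform} theory $\TT$, together with moduli of boundedness and continuity that are valid in all its models.

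The \emph{weak negation} $\wneg(\varphi)$ reverses the inequalities in $\varphi$ and exchanges $\wedge$ with $\vee$ and $\exists_r$ with $\forall_r$. Induction on $\varphi$ shows:
\begin{equation}\label{eq:neg}
\text{one of $\varphi$ and $\wneg(\varphi)$ always holds;}\qquad
\text{$\varphi^{(k+1)}$ and $\wneg(\varphi^{(k)})$ never both hold.}
\end{equation}

For a finite set $V$ of variables, put $|\alpha|_V:=\max_{v\in V}|\alpha(v)|$ and $d_V(\alpha,\beta):=\max_{v\in V}d(\alpha(v),\beta(v))$, where $\max\emptyset=0$. A formula used as a subscript stands for its set of free variables.

\begin{definition}\label{def:solve}
A \emph{condition} is a pair $(\varphi,\alpha)$ of a formula and an assignment. Fix a finite set $V$ of variables and a rational $r>0$. For an assignment $u$, let $\alpha[u]$ agree with $u$ on $V$ and with $\alpha$ elsewhere. We say that $u$ \emph{solves} $(\varphi,\alpha)$ if $|u|_V\le r$ and $M\amodels\varphi[\alpha[u]]$. A set of conditions is \emph{solvable} if its members have a common solution, and \emph{finitely solvable} if all its finite subsets are solvable.

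For uncountable $\kappa$, the structure $M$ is \emph{$\kappa$-saturated} if, for all $V$ and $r$, every finitely solvable set of fewer than $\kappa$ conditions is solvable.
\end{definition}

Every structure is elementarily equivalent to a $\kappa$-saturated one, and $\models$ coincides with $\amodels$ in $\aleph_1$-saturated structures \cite[Theorem 6.47 and Proposition 6.48]{DI17}.

\section{A proof-theoretic treatment of full saturation}\label{sec:pt}

\subsection{The formal system}

We start from the system $\Aw[L,\TT]+F^X$ of \cite[Section 3]{KNW}, which proves $\Sat$ \cite[Proposition 3.49]{KNW}, and recall the features we use. It extends $\Aw=\textsf{WE-PA}^\omega+\QFAC+\DC$ by a base type $X_s$ for each sort $s\ne s_\RR$. The type $X_{s_\RR}$ is the type $1$ of representations of reals. Types built from $0$ alone will be called \emph{concrete}. We write $\apx{x}{k}$ for the $k$-th rational approximation of a real $x$, so that $|x-\apx{x}{k}|\le2^{-k}$.

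Each symbol $f$ of $L$ has a constant $\tilde f$ which obeys the moduli of $f$, and the metrics satisfy the pseudometric axioms. Induction holds for all formulas, and $\DC$ yields countable choice and comprehension over numbers for all formulas. Extensionality is available only through the rule $\QFER$: if $A_0\to t=_\rho t'$ is \emph{provable} and $A_0$ is quantifier-free, then so is $A_0\to(A(t)\to A(t'))$.

For every sort, including $s_\RR$, there are constants $\mathrm{retr}_s$ and $\phi_s$. We write $x^{[r]}$ for $\mathrm{retr}_s(x,r)$ and apply this pointwise to sequences. For rational $r>0$, the system proves
\begin{gather}
|x^{[r]}|\le r,\qquad |x|<r\to d(x^{[r]},x)=0,\qquad |x|>r\to|x^{[r]}|=0,\label{eq:retr}\\
\forall\Psi\,\forall x^{X_s(0)}\,\bigl(\Psi(x^{[r]})=_00\to \Psi(\phi_s(\Psi,r)^{[r]})=_00\bigr),\label{eq:phi}\\
\forall\Psi\,\exists n\,\forall x^{X_s(0)}\,\bigl(\Psi(x^{[r]})\le_0 n\bigr).\label{eq:F}
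\end{gather}
The last statement is the only consequence of $F^X$ used in our derivations.

An assignment is represented by a tuple of objects of the types $X_s(0)$, one for each sort. We code terms and formulas of $L$ by numbers, so that every number codes a formula and subexpressions have smaller codes. Let $f_0,f_1,\dots$ list the function symbols, and let $V_j$ be a tuple of distinct variables of the argument sorts of $f_j$.

We assume that the sorts and moduli of $f_j$, as functions of $j$, and an enumeration $(\tau_n)$ of $\TT$ are given by closed terms of $\Aw$. This covers every derivation in the system of \cite{KNW}, since a derivation involves only finitely many sorts, symbols and axioms. Without this assumption, one adds constants of type $1$ for these data, and they become oracles in the bounds.

\begin{definition}
The system $\BB$ extends $\Aw[L,\TT]+F^X$ by constants $\app_s$, where $\app_s(j,\alpha)$ stands for $f_j(\alpha(V_j))$ if $f_j$ has values in $s$, and by the following universal axioms.
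\begin{enumerate}
\item[(A1)] For each numeral $j$, $d(\app_s(j,\alpha),\tilde f_j(\alpha(V_j)))=0$. The rational constants and the arithmetical symbols of $L$ have their usual values.
\item[(A2)] For variable $j$, the map $\alpha\mapsto\app_s(j,\alpha)$ obeys the moduli of $f_j$ with respect to $|\cdot|_{V_j}$ and $d_{V_j}$. Inequalities are strict in the premises and weak in the conclusions.
\item[(A3)] $\forall n\,\forall\alpha\,\Tr(\tau_n,\alpha)$, with the universal formula $\Tr$ of Definition~\ref{def:tr} below.
\end{enumerate}
\end{definition}

Up to the end of Section~\ref{subsec:sat} we argue in $\BB$, and we use $\DC$ only where we say so.

\subsection{Uniform boundedness and overspill}

A formula is \emph{decidable} if it is provably equivalent to a quantifier-free one. It then has a characteristic term. We abbreviate
\[
\exists^rx\,A(x):\equiv\exists x\,A(x^{[r]}),\qquad \forall^rx\,A(x):\equiv\forall x\,A(x^{[r]}).
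\]
By \eqref{eq:phi}, decidable formulas are closed under these quantifiers, and a witness for $\exists^r$ is given by a term. This holds when $x$ is a point, a sequence or an assignment. By pairing, it also holds for sequences of assignments, and hence for tuples of variable length.

The next lemma makes use of the discontinuity of the retraction on the reals.

\begin{lemma}\label{lem:box}
For each decidable $A(k^0,\underline a)$ there is a decidable formula $\Box_kA(k,\underline a)$, with free variables $\underline a$, such that:
\begin{enumerate}
\item $\BB$ proves $\Box_kA(k,\underline a)\to\forall k\,A(k,\underline a)$;
\item if $B$ is decidable, $\underline t$ are terms and $\BB$ proves $B\to\forall k\,A(k,\underline t)$, then $\BB$ proves $B\to\Box_kA(k,\underline t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a real $x$, let $Y(x)$ be the decidable formula $\apx{x^{[1]}}{2}>1/2$. By \eqref{eq:retr}, it holds if $3/4<x<1$ and fails if $x>1$. For $f$ of type $1$, put $\xi(f):=\sum_{f(n)\ne0}2^{-n-3}\in[0,1/4]$ and
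\[
Z(f):\equiv\forall^2w\,\bigl(Y(w+\xi(f))\leftrightarrow Y(w+\xi(0^1))\bigr).
\]
This formula is decidable, and $Z(0^1)$ holds trivially. If $\xi(f)>0$, then $w=1-\xi(f)/2$ refutes $Z(f)$. Hence $Z(f)$ implies $f=_10^1$.

Let $\chi$ be a term with $\chi(k,\underline a)=0\leftrightarrow A(k,\underline a)$, and define $\Box_kA:\equiv Z(\lambda k.\chi(k,\underline a))$. We have just shown (1). In (2), the implication $B\to\lambda k.\chi(k,\underline t)=_10^1$ is provable, so $\QFER$ applies.
\end{proof}

\begin{lemma}[Uniform boundedness, cf.\ \cite{Koh06,GuK16}]\label{lem:ub}
For decidable $A$, and $x$ a point, a sequence or an assignment,
\[
\forall^rx\,\exists k\,A(x,k)\to\exists n\,\forall^rx\,\exists k\le n\,A(x,k).
\]
\end{lemma}

\begin{proof}
It suffices to treat sequences, since the sorts of an assignment can be handled one after the other. Assume the premise and consider the decidable formula
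\[
Q(y):\equiv\exists^rx\,\Box_k\bigl(A(x,k)\leftrightarrow A(y,k)\bigr).
\]
By Lemma~\ref{lem:box}(1), $Q(y)$ implies $\exists k\,A(y,k)$. So $\QFAC$ gives $\Psi$ with $Q(y)\to A(y,\Psi y)$ for all $y$. By Lemma~\ref{lem:box}(2), $Q(x^{[r]})$ holds for all $x$. Now apply \eqref{eq:F} to $\Psi$.
\end{proof}

We say that a real $y$ \emph{names} the number $m$ if the decidable formula
\[
N(y,m):\equiv|\apx{y}{m+4}-2^{-m}|\le2^{-m-3}
\]
holds. Every representation of $2^{-m}$ names $m$. Also, $N(y,m)$ implies $2^my\in[13/16,19/16]$, so a real names at most one number.

\begin{lemma}[Overspill]\label{lem:os}
Let $A(y,l)$ be decidable. If $A(y,l)$ holds whenever $y$ names a number greater than $l$, then $\exists y\,\forall l\,A(y,l)$.
\end{lemma}

\begin{proof}
Taking $y=2^{-n-1}$ shows $\forall n\,\exists^2y\,\forall l\le n\,A(y,l)$. Apply the contrapositive of Lemma~\ref{lem:ub}.
\end{proof}

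\subsection{A satisfaction predicate for all positive bounded formulas}

Simultaneous course-of-values recursion defines, from the constants $\app_s$, the value $\val(t,\alpha)$ of a coded term $t$. By (A2) and induction on $t$, this value is bounded and uniformly continuous on bounded sets, with respect to the variables of $t$.

\begin{definition}\label{def:tr}
Let $\tr_k(\varphi,\alpha)$ be a decidable formula in the variables $k,\varphi,\alpha$ that satisfies
\begin{align*}
\tr_k(t\le r,\alpha)&\leftrightarrow\apx{\val(t,\alpha)}{k+2}\le r+2^{-k},\\
\tr_k(r\le t,\alpha)&\leftrightarrow r-2^{-k}\le\apx{\val(t,\alpha)}{k+2},\\
\tr_k(\psi\circ\psi',\alpha)&\leftrightarrow\tr_k(\psi,\alpha)\circ\tr_k(\psi',\alpha)\qquad(\circ\in\{\wedge,\vee\}),\\
\tr_k(\exists_rv\,\psi,\alpha)&\leftrightarrow\exists^{r+2^{-k}}y\ \tr_k(\psi,\alpha[y/v]),\\
\tr_k(\forall_rv\,\psi,\alpha)&\leftrightarrow\bigl(r>2^{-k}\to\forall^{r-2^{-k}}y\ \tr_k(\psi,\alpha[y/v])\bigr).
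\end{align*}
Put $\Tr(\varphi,\alpha):\equiv\forall k\,\tr_k(\varphi,\alpha)$. For sentences, we take the assignment of base points and omit it.
\end{definition}

Such a formula exists. Replace $\tr$ on the right-hand sides by the zero set of a functional variable $G$. By \eqref{eq:phi}, the resulting case distinction on $\varphi$ has a characteristic term $S(G,k,\varphi,\alpha)$. Use the recursor at the type of $G$ to define $G_0:=0$ and
\[
G_{n+1}(k,\varphi,\alpha):=
\begin{cases}
G_n(k,\varphi,\alpha)&\text{if }\varphi<n,\\
S(G_n,k,\varphi,\alpha)&\text{otherwise.}
\end{cases}
\]
Let $\tr_k(\varphi,\alpha)$ be $G_{\varphi+1}(k,\varphi,\alpha)=0$. Induction on $n$ gives $G_n(k,\psi,\alpha)=G_{\psi+1}(k,\psi,\alpha)$ for $\psi<n$. The clauses follow from this pointwise identity, so no extensionality of $\phi_s$ is required. Neither $F^X$ nor a choice axiom has been used.

\begin{lemma}[Perturbation, cf.\ \cite{HI02}]\label{lem:pert}
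For all $\varphi$, $k$ and rational $b$ there is a rational $\delta>0$ such that
\[
l>k\ \wedge\ |\alpha|_\varphi,|\beta|_\varphi\le b\ \wedge\ d_\varphi(\alpha,\beta)\le\delta\ \wedge\ \tr_l(\varphi,\alpha)\ \to\ \tr_k(\varphi,\beta).
\]
In particular, $\tr_l(\varphi,\alpha)$ implies $\tr_k(\varphi,\beta)$ if $l>k$ and $d_\varphi(\alpha,\beta)=0$. Hence $\Tr(\varphi,\cdot)$ is invariant under $d_\varphi$-distance $0$.
\end{lemma}

\begin{proof}
We use induction on the code $\varphi$, inside $\BB$. If $\tr_l(t\le r,\alpha)$, then $\val(t,\alpha)\le r+\frac58 2^{-k}$. Choose $\delta$ so that the value of $t$ changes by at most $2^{-k-3}$. Then $\val(t,\beta)\le r+\frac34 2^{-k}$, which implies $\tr_k(t\le r,\beta)$. The case $r\le t$ is symmetric. For a connective, take the smaller of the two values of $\delta$.

For $\exists_rv\,\psi$ and $\forall_rv\,\psi$, take the $\delta$ belonging to $\psi$, $k$ and $\max(b,r+1)$. In the existential case, we are given $y$ with $|y|\le r+2^{-l}$ and $\tr_l(\psi,\alpha[y/v])$. The point $y^{[r+2^{-k}]}$ is at distance $0$ from $y$, so by the induction hypothesis it is a witness for $\beta$. In the universal case, let $y$ be a value of the retraction with radius $r-2^{-k}$. Then $y':=y^{[r-2^{-l}]}$ is at distance $0$ from $y$, and $\tr_l(\psi,\alpha[y'/v])$ holds by assumption. The induction hypothesis gives $\tr_k(\psi,\beta[y/v])$.
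\end{proof}

\begin{lemma}\label{lem:limit}
Fix $V$ and $r$. Let $(\varphi_j,\alpha_j,k_j)_{j\in\NN}$ be a sequence and let $W\subseteq\NN$ be given by a characteristic function. Suppose that for each $n$ there is $u$ with
\[
|u|_V\le r+2^{-n}\quad\text{and}\quad\tr_{k_j+1}(\varphi_j,\alpha_j[u])\text{ for all }j\le n\text{ in }W.
\]
Then there is $u$ with $|u|_V\le r$ and $\tr_{k_j}(\varphi_j,\alpha_j[u])$ for all $j\in W$.
\end{lemma}

\begin{proof}
Consider the decidable formula
\[
A(u,j):\equiv\apx{|u|_V}{j}\le r+2^{1-j}\wedge\bigl(j\in W\to\tr_{k_j}(\varphi_j,\alpha_j[u])\bigr).
\]
If $u$ is as in the hypothesis for $n$, then $d_V(u,u^{[r+2]})=0$. So Lemma~\ref{lem:pert} gives $A(u^{[r+2]},j)$ for all $j\le n$. By the contrapositive of Lemma~\ref{lem:ub}, some $u$ satisfies $A(u,j)$ for all $j$.
\end{proof}

\begin{proposition}\label{prop:tarski}
$\BB$ proves Tarski's clauses for exact satisfaction, with the formulas as variables:
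\begin{align*}
\Tr(t\le r,\alpha)&\leftrightarrow\val(t,\alpha)\le r\qquad\text{and likewise for }r\le t,\\
\Tr(\psi\circ\psi',\alpha)&\leftrightarrow\Tr(\psi,\alpha)\circ\Tr(\psi',\alpha)\qquad(\circ\in\{\wedge,\vee\}),\\
\Tr(\exists_rv\,\psi,\alpha)&\leftrightarrow\exists y\,\bigl(|y|\le r\wedge\Tr(\psi,\alpha[y/v])\bigr),\\
\Tr(\forall_rv\,\psi,\alpha)&\leftrightarrow\forall y\,\bigl(|y|<r\to\Tr(\psi,\alpha[y/v])\bigr).
\end{align*}
\end{proposition}

\begin{proof}
The clauses for atomic formulas and $\wedge$ are immediate. The clause for $\vee$ holds because $\tr_{k+1}$ implies $\tr_k$. For the quantifiers, the implications from right to left follow from \eqref{eq:retr} and the invariance of $\Tr$.

Assume $\Tr(\forall_rv\,\psi,\alpha)$, and let $|y|<r$ and $k$ be given. Choose $l>k$ with $|y|<r-2^{-l}$. Then $\tr_l(\psi,\alpha[y^{[r-2^{-l}]}/v])$ holds, and Lemma~\ref{lem:pert} gives $\tr_k(\psi,\alpha[y/v])$.

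Assume $\Tr(\exists_rv\,\psi,\alpha)$. Apply Lemma~\ref{lem:limit} with $V=\{v\}$, $W=\NN$ and $(\varphi_j,\alpha_j,k_j)=(\psi,\alpha,j)$. Its hypothesis for $n$ is supplied by a witness for $\tr_{n+2}(\exists_rv\,\psi,\alpha)$.
\end{proof}

It follows that, for each individual formula $\varphi$, $\Tr(\varphi,\cdot)$ is provably equivalent to the embedding $\tilde\varphi$ of \cite{KNW}.

For an $L$-structure $M$, let $\Sw$ be the full type structure over $M$ and $\Mw$ the structure of strongly majorizable functionals. Both contain all assignments. The constants are interpreted as in \cite{KNW}, and $\app_s(j,\cdot)$ is interpreted in the same way as $\tilde f_j$, or as the base point if the sort does not match. The clauses of Definition~\ref{def:tr} hold in both structures.

\begin{lemma}\label{lem:sandwich}
In $\Sw$ and in $\Mw$,
\[
M\models\varphi^{(k+1)}[\alpha]\ \Rightarrow\ \tr_k(\varphi,\alpha),\qquad
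\tr_{k+1}(\varphi,\alpha)\ \Rightarrow\ M\models\varphi^{(k)}[\alpha].
\]
Hence $\Tr$ defines $\amodels$ in these structures. Both implications are provable in $\BB$ when $M\models$ is replaced by $\Tr$.
\end{lemma}

\begin{proof}
Use induction on $\varphi$. The formula $\tr_k(t\le r,\alpha)$ follows from $\val(t,\alpha)\le r+\frac342^{-k}$ and implies $\val(t,\alpha)\le r+\frac542^{-k}$. This settles the atomic case, and the connectives are clear. In each quantifier case, one passes from a point of a closed ball to the same point in a strictly larger open ball, where the retraction moves it by distance $0$. The argument uses only Tarski's clauses and invariance under distance $0$, so it applies to $\Tr$ in $\BB$ as well.
\end{proof}

\subsection{Saturation in all finite types}\label{subsec:sat}

We now read Definition~\ref{def:solve} inside $\BB$, with $\Tr$ in place of $\amodels$. For concrete types, define
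\[
x\approx_0y:\equiv x=_0y,\qquad
F\approx_{\tau(\sigma)}G:\equiv\forall x,y\,(x\approx_\sigma y\to Fx\approx_\tau Gy),\qquad
\Ext(x):\equiv x\approx x.
\]
We call $x$ \emph{extensional} if $\Ext(x)$. The relations $\approx$ are symmetric and transitive. All objects of the types $0$ and $1$, and all closed terms of $\Aw$, are provably extensional (see \cite{Luc73}).

Let $\rho$ be concrete. A \emph{$\rho$-family} is a tuple $c$ of functionals which provides an assignment $c(i)$ for each $i$ of type $\rho$. It is \emph{extensional} if $i\approx i'$ implies $d(c(i)(v),c(i')(v))=0$ for all variables $v$. Given a formula $\Gamma(\varphi^0,i^\rho)$ of $\BB$, possibly with further parameters, we consider the set of conditions
\[
\Sigma(\Gamma,c):=\{(\varphi,c(i)):\Gamma(\varphi,i)\}.
\]
Its finite subsets are given by initial segments of sequences $(\varphi_j,i_j)_j$.

\begin{definition}\label{def:sat}
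$\Sat^\rho$ is the following schema, for arbitrary $\Gamma$ and for all $V$, $r$ and $c$:
\begin{quote}
if $c$ is extensional, $\forall\varphi,i\,(\Gamma(\varphi,i)\to\Ext(i))$, and $\Sigma(\Gamma,c)$ is finitely solvable, then $\Sigma(\Gamma,c)$ is solvable.
\end{quote}
$\Sat^\omega$ is the union of these schemata over all concrete $\rho$. An instance is \emph{explicit} if $\Gamma(\varphi,i)$ is $\Ext(g)\wedge\Ext(i)\wedge g(\varphi,i)=0$ for a parameter $g$.
\end{definition}

In $\Sw$ the extensionality hypotheses hold automatically. Thus, for the pure type $n$, the schema $\Sat^n$ is true in $\Sw$ if and only if $M$ is $\beth_n^+$-saturated.

\begin{lemma}[Separability]\label{lem:dense}
For each concrete $\rho$ there is a closed term $D$ of $\Aw$, of type $\rho(0)$, for which $\BB$ proves the following. Let the $\rho$-family $c$, the functional $g^{0(\rho)}$ and the index $i^\rho$ be extensional. Then for each finite set $U$ of variables and each $p$ there is $j$ with
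\[
g(Dj)=g(i)\quad\text{and}\quad d_U(c(Dj),c(i))\le2^{1-p}.
\]
\end{lemma}

\begin{proof}
A function $e$ of type $1$ acts on all concrete types by
\[
e^0x:=e(x),\qquad e^{\tau(\sigma)}F:=\lambda x.\,e^\tau(F(e^\sigma x)).
\]
By induction on $\sigma$,
\begin{equation}\label{eq:id}
\forall n\,(e(n)=n)\wedge x\approx x'\to e^\sigma x\approx x'.
\end{equation}
Next we define closed terms $K^\sigma$, $C^\sigma$, $D^\sigma$ such that $C^\sigma_mx<K^\sigma_m$ for all $m$ and $x$. Put $K^0_m:=m+1$, $C^0_mx:=\min(x,m)$, $D^0_mj:=j$ and
\[
C^{\tau(\sigma)}_mF:=\text{the code of }\bigl(C^\tau_m(F(D^\sigma_mj))\bigr)_{j<K^\sigma_m},\qquad
D^{\tau(\sigma)}_mw:=\lambda x.\,D^\tau_m\bigl((w)_{C^\sigma_mx}\bigr).
\]
Let $K^{\tau(\sigma)}_m$ exceed the codes of all sequences of length $K^\sigma_m$ with entries below $K^\tau_m$. Then
\begin{equation}\label{eq:min}
\forall n\,(e(n)=\min(n,m))\wedge x\approx x'\to e^\sigma x\approx D^\sigma_m(C^\sigma_mx').
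\end{equation}
This is clear for $\sigma=0$. If $F\approx F'$ and $x\approx x'$, the induction hypothesis for $\sigma$ gives $F(e^\sigma x)\approx F'(D^\sigma_m(C^\sigma_mx'))$. The induction hypothesis for $\tau$ then gives
\[
e^\tau(F(e^\sigma x))\approx D^\tau_m\bigl(C^\tau_m(F'(D^\sigma_m(C^\sigma_mx')))\bigr)=D^{\tau(\sigma)}_m\bigl(C^{\tau(\sigma)}_mF'\bigr)x',
\]
which proves \eqref{eq:min}. Let $D$ enumerate all $D^\rho_mw$ with $m,w\in\NN$.

For a real $y$, let $e_y(n):=m$ if $y$ names some $m\le n$, and $e_y(n):=n$ otherwise. Thus $e_y$ is $\min(\cdot,m)$ if $y$ names $m$, and it is the identity if $y$ names no number. Consider the decidable formula
\[
P(y):\equiv g(e_y^\rho i)=g(i)\ \wedge\ \apx{d_U(c(e_y^\rho i),c(i))}{p}\le2^{-p}.
\]
If $y$ names no number, then $P(y)$ holds by \eqref{eq:id} and the extensionality of $i$, $g$ and $c$.

Suppose that $P(y)$ fails whenever $y$ names a number. Lemma~\ref{lem:os}, applied to $\neg P(y)\wedge\neg N(y,l)$, then gives a $y$ which names no number and for which $P(y)$ fails. This is a contradiction. So there are $y$ and $m$ with $N(y,m)\wedge P(y)$. By \eqref{eq:min}, $e_y^\rho i\approx Dj$ for some $j$. Since $g$ and $c$ are extensional, this $j$ is as required.
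\end{proof}

\begin{theorem}\label{thm:sat}
$\BB\vdash\Sat^\omega$. The explicit instances are provable without $\DC$.
\end{theorem}

\begin{proof}
Assume the hypotheses of an instance. By comprehension, which follows from $\DC$, there is a set $W$ consisting of the triples $(\varphi,j,k)$ with the following property:
\begin{quote}
for some $i$ with $\Gamma(\varphi,i)$, every solution $u$ of $(\varphi,c(i))$ satisfies $\tr_{k+1}(\varphi,c(Dj)[u])$.
\end{quote}
Given finitely many triples in $W$, choose such an $i$ for each of them and apply finite solvability. This verifies the hypothesis of Lemma~\ref{lem:limit}. We obtain $u$ with $|u|_V\le r$ and
\begin{equation}\label{eq:W}
\tr_k(\varphi,c(Dj)[u])\quad\text{for all }(\varphi,j,k)\in W.
\end{equation}

We show that $u$ solves $\Sigma(\Gamma,c)$. Let $\Gamma(\varphi,i)$ and $k$ be given, and take $b>\max(r,|c(i)|_\varphi+1)$. Let $\delta\le1$ be as in Lemma~\ref{lem:pert} for both $(\varphi,k,b)$ and $(\varphi,k+2,b)$. By Lemma~\ref{lem:dense}, there is $j$ with $d_\varphi(c(Dj),c(i))\le\delta$. By the choice of $\delta$ for $k+2$, the triple $(\varphi,j,k+1)$ lies in $W$. So \eqref{eq:W} gives $\tr_{k+1}(\varphi,c(Dj)[u])$, and the choice of $\delta$ for $k$ gives $\tr_k(\varphi,c(i)[u])$.

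For an explicit instance we may assume $\Ext(g)$, as the set of conditions is empty otherwise. We then use $W:=\{(\varphi,j,k):g(\varphi,Dj)=0\}$, which needs no comprehension. Each $Dj$ is extensional, so finite solvability again yields \eqref{eq:W}. In the last step, Lemma~\ref{lem:dense} lets us choose $j$ so that also $g(\varphi,Dj)=g(\varphi,i)=0$.
\end{proof}

\subsection{The bound extraction theorem}

Recall that a type is \emph{small} if all its arguments have type $0$, and \emph{admissible} if all its arguments have small types. The type $\widehat\rho$ results from $\rho$ by replacing the abstract base types by $0$, and $z^*\gtrsim z$ denotes strong majorization. By a \emph{bar-recursive bound} we mean the functional on majorizable objects of type $\widehat\rho$ denoted by a closed term of $\Aw$ extended by Spector's bar recursion. We need the following form of \cite[Theorem 3.40]{KNW}.

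\begin{proposition}\label{prop:extract}
Let $h$ be a new constant of type $1$ and $H$ a set of universal sentences in the language of $\BB$ with $h$. Let $\rho$ be admissible and $A_0(z,n)$ a quantifier-free formula with no other free variables. From a proof of $\forall z^\rho\,\exists n\,A_0(z,n)$ in $\BB+H$, one can extract a bar-recursive bound $\Phi(h,z^*)$ with the following property. If $M$ is a model of $\TT$, $h\in\NN^\NN$, and $H$ holds in $\Mw$, then in $\Sw$
\[
z^*\gtrsim z\ \to\ \exists n\le\Phi(h,z^*)\,A_0(z,n).
\]
If the proof does not use $\DC$, then $\Phi$ is primitive recursive in the sense of G\"odel.
\end{proposition}

\begin{proof}
The proof of \cite[Theorem 3.40]{KNW} has three steps. The first is the functional interpretation \cite[Proposition 3.32]{KNW}. It allows new constants and universal axioms, and it needs bar recursion only for $\DC$. The second is the majorization of the extracted terms in $\Mw$ \cite[Proposition 3.39]{KNW}. The third is the passage to $\Sw$, which concerns only the conclusion. So it suffices to majorize the new constants and to check (A1)--(A3) in $\Mw$.

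The constant $h$ is majorized by $n\mapsto\max_{i\le n}h(i)$. From $j^*\ge j$ and $\alpha^*\gtrsim\alpha$ one computes, monotonically, a number $b>|\alpha|_{V_j}$. The maximum of the moduli of boundedness of $f_0,\dots,f_{j^*}$ at the arguments up to $b$ bounds $|\app_s(j,\alpha)|$. This gives a majorant for $\app_s$ in the same way as for $\tilde f$ in \cite[Proposition 3.39]{KNW}. The axioms (A1) and (A2) hold by the interpretation of $\app_s$, and (A3) holds by Lemma~\ref{lem:sandwich}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\rho$ be admissible. Let $\varphi_{z,n}$ and $\alpha_{z,n}$ be terms of $\BB$ for a positive bounded formula and an assignment, with only $z^\rho$ and $n^0$ free. From a proof
\[
\BB+\Sat^\omega\vdash\forall z^\rho\,\exists n^0\,\neg\Tr(\varphi_{z,n},\alpha_{z,n})
\]
one can extract a bar-recursive bound $\Phi$ such that, for every model $M$ of $\TT$ and all $z^*\gtrsim z$ in $\Sw$,
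\begin{equation}\label{eq:concl}
\exists n\le\Phi(z^*)\ \Bigl(M\not\models\varphi_{z,n}^{(\Phi(z^*))}[\alpha_{z,n}]\Bigr).
\end{equation}
In particular, $M\amodels\varphi_{z,n}[\alpha_{z,n}]$ fails for some $n\le\Phi(z^*)$. Moreover:
\begin{enumerate}
\item If the proof avoids $\DC$ and uses only explicit instances of $\Sat^\omega$, then $\Phi$ is primitive recursive in the sense of G\"odel.
\item Theorem 3.51 of \cite{KNW}, whose conclusion is a negated formula of the class $\mathcal{PBL}[L]$, holds with $\BB+\Sat^\omega$ in place of $\Aw[L,\TT]+\Sat$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sat}, the given proof can be turned into a proof in $\BB$ of
\[
\forall z\,\exists m\,\exists n,k<m\ \neg\tr_k(\varphi_{z,n},\alpha_{z,n}).
\]
Under the hypothesis of (1), this proof avoids $\DC$. Proposition~\ref{prop:extract}, with $H=\emptyset$, gives a bound $\Phi(z^*)$ for $m$. By Lemma~\ref{lem:sandwich}, $\varphi_{z,n}^{(k+1)}[\alpha_{z,n}]$ fails in $M$ for some $n,k<\Phi(z^*)$. This implies \eqref{eq:concl}.

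For (2), a formula of $\mathcal{PBL}[L]$ is provably equivalent in $\BB$ to its approximate version. That version is equivalent, without $F^X$, to a formula $\forall k\,\theta$ with $\theta$ quantifier-free \cite[Theorem 3.45, Propositions 3.26 and 3.49]{KNW}. We argue as before with $\theta$ in place of $\tr_k$.
\end{proof}

\begin{remark}
The restriction to explicit instances in (1) is necessary. Let $\TT$ be the first-order theory of independent unary predicates $P_0,P_1,\dots$, and let $A(n)$ be any formula of $\BB$. A solution of $\{P_n(v):A(n)\}\cup\{\neg P_n(v):\neg A(n)\}$ provides a characteristic function for $A$. So $\Sat^0$ yields full comprehension without $\DC$. Compare \cite{BBS17}.
\end{remark}

\section{Application of the metatheorem: a fully extensional system}\label{sec:ext}

Proofs in model theory use extensionality freely and apply saturation to any small set of parameters. The following system allows both.

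\begin{definition}
The system $\EE$ has base types $0$ and $X_s$ for \emph{all} sorts $s$. In particular, $R:=X_{s_\RR}$ is now a base type. Its constants are those of arithmetic in these types, the $\tilde f$, the $\app_s$, and a constant $\iota$ of type $R(1)$. Its prime formulas are $t=_0t'$, $x\le y$ for $x,y$ of type $R$, and $\Tr(\varphi,\alpha)$, where $\Tr$ is now a primitive predicate. Equality on $X_s$ means distance $0$, and equality at higher types is pointwise. The axioms are:
\begin{enumerate}
\item[(E1)] classical arithmetic in all types, with induction and the extensionality schema $x=_\sigma y\to(A(x)\to A(y))$ for all formulas and types;
\item[(E2)] $\DC$ in all types, and $\QFAC^{1,0}$ for matrices $t=_00$;
\item[(E3)] $\iota$ is onto and $\iota f\le\iota g\leftrightarrow f\le_\RR g$; the axioms of $\BB$ for the metrics and the $\tilde f$, and (A1), (A2), where reals of type $1$ are mapped into $R$ by $\iota$;
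\item[(E4)] the clauses of Proposition~\ref{prop:tarski}, and (A3);
\item[(E5)] for every concrete $\rho$, every $\rho$-family $c$ and every formula $\Gamma$: if $\Sigma(\Gamma,c)$ is finitely solvable, then it is solvable.
\end{enumerate}
\end{definition}

All these axioms are true in the full type structure over a $\beth_\omega$-saturated model of $\TT$, with $R$ read as $\RR$ and $\Tr$ as $\models$.

\begin{theorem}\label{thm:ext}
Let $\varphi_{z,n}$ be positive bounded sentences whose codes are given by a closed term of $\Aw$. From a proof
\[
\EE\vdash\forall z^1\,\exists n^0\,\neg\Tr(\varphi_{z,n})
\]
one can extract a total bar-recursive $\Phi\colon\NN^\NN\to\NN$ such that, for every model $M$ of $\TT$ and every $z\in\NN^\NN$, there is $n\le\Phi(z)$ with $M\not\models\varphi_{z,n}^{(\Phi(z))}$.
\end{theorem}

\begin{proof}
We interpret $\EE$ in $\BB$, following \cite{Luc73}. Replace $R$ by $1$, $\iota$ by the identity, $\le$ by $\le_\RR$, and $\Tr$ by the formula of Definition~\ref{def:tr}. Extend $\approx_\sigma$ to all types $\sigma$ of $\EE$, starting from $x\approx_{X_s}y:\equiv d(x,y)=0$. In particular, $\approx_R$ is $=_\RR$. Then relativize each quantifier of type $\sigma$ to the $x$ with $x\approx_\sigma x$.

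All constants are extensional in this sense. For those of arithmetic this is standard, for $\iota$ it is clear, and for $\tilde f$ and $\app_s$ it follows from continuity. So the extensional objects are closed under term formation. The prime formulas respect $\approx$, in the case of $\Tr$ by Lemma~\ref{lem:pert}. Hence all relativized formulas respect $\approx$. By induction on $\sigma$, the relativization of $x=_\sigma y$ is equivalent to $x\approx_\sigma y$ for extensional $x$ and $y$. This proves the translation of (E1).

For $\DC$, suppose that for each $n$ and each extensional $y$ there is an extensional $y'$ with $A(n,y,y')$. Apply $\DC$ in $\BB$ to the formula
\[
\Ext(y')\wedge\bigl(n>0\wedge\Ext(y)\to A(n-1,y,y')\bigr)
\]
and drop the first term of the resulting sequence. What remains is a sequence of extensional objects, hence extensional, and it is as required. For $\QFAC^{1,0}$, note that all objects of type $1$ are extensional. So $\QFAC$ and bounded search give the functional returning the least witness. It is extensional because the matrix respects $=_1$. This proves the translation of (E2).

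All points and assignments are extensional, so the translations of (E3) and (E4) follow from the axioms of $\BB$ and Proposition~\ref{prop:tarski}. In the translation of (E5), the family $c$ and the indices are extensional. Any finite sequence of extensional indices extends to an extensional sequence. So this translation follows from $\Sat^\rho$.

Thus $\BB+\Sat^\omega$ proves $\forall z^1\,\exists n\,\neg\Tr(\varphi_{z,n})$. Apply Theorem~\ref{thm:main} with $z^*(n):=\max_{i\le n}z(i)$.
\end{proof}

\begin{remark}
Parameters of type $2$ cannot be allowed here, for the reason found by Howard \cite{How73}. The system $\EE$ proves $\forall Y^2,f^1,g^1\,\exists n\,(fn=gn\to Yf=Yg)$, and $n$ has no bound in terms of majorants of $Y$, $f$ and $g$.
\end{remark}

\section{Intensional saturation and the finite cover property}\label{sec:fcp}

We return to $\BB$ and ask whether the extensionality hypotheses in Definition~\ref{def:sat} can be omitted.

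\begin{definition}
For concrete $\rho$, the schema $\Sati^\rho$ states, for quantifier-free $\Gamma$ and \emph{every} $\rho$-family $c$, that $\Sigma(\Gamma,c)$ is solvable if it is finitely solvable. $\Sati^\omega$ is the union of these schemata.
\end{definition}

The \emph{size} of a condition $(\varphi,\alpha)$ is the number $\varphi+\lceil\,|\apx{|\alpha|_\varphi}{0}|\,\rceil+2$. If the size is at most $n$, then $\varphi\le n$ and $|\alpha|_\varphi<n$. Conversely, if $\varphi\le n$ and $|\alpha|_\varphi\le n$, then the size is at most $2n+3$. Two conditions $(\varphi,\alpha)$ and $(\varphi,\beta)$ are \emph{equivalent} if $d_\varphi(\alpha,\beta)=0$.

Given $V$ and $r$, a set $\Sigma$ of conditions is \emph{$k$-solvable} if
\[
\exists^{r+2^{-k}}u\ \forall(\varphi,\alpha)\in\Sigma\ \ \tr_k(\varphi,\alpha[u]).
\]
By Lemmas~\ref{lem:pert} and~\ref{lem:limit}, $\BB$ proves the following.
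\begin{enumerate}
\item[(S1)] If $\Sigma$ is $l$-solvable, $l>k$, and each member of $\Sigma'$ is equivalent to a member of $\Sigma$, then $\Sigma'$ is $k$-solvable.
\item[(S2)] A solvable set is $k$-solvable for all $k$. For finite sets the converse holds.
\end{enumerate}

\begin{definition}
$\NFCP$ is the following sentence:
\begin{quote}
for all $V,r,n,k$ there is $m$ such that a finite set of conditions of size at most $n$ is $k$-solvable whenever any $m$ of its members are $m$-solvable.
\end{quote}
Here, and below, the $m$ members need not be distinct. A structure $M$ \emph{has the finite cover property} if $\NFCP$ fails in $\Sw$. Otherwise, a function $h(V,r,n,k)$ providing $m$ is an \emph{$\NFCP$-modulus} for $M$.
\end{definition}

For first-order formulas over a discrete structure, with $r=1$ and $k\ge3$, $k$-solvability is ordinary satisfiability. So this is a positive bounded form of Keisler's notion \cite{Kei67}. A similar condition, combined with stability, appears for continuous logic in \cite[Definition 7.6]{Kei22}.

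\begin{theorem}\label{thm:fcp}
\leavevmode
\begin{enumerate}
\item $\BB+\Sati^1\vdash\NFCP$.
\item If a model $M$ of $\TT$ has the finite cover property, there is a primitive recursive family of sentences $\sigma_{z,m}$ such that
\[
\BB+\Sati^1\vdash\forall z^1\,\exists m\,\neg\Tr(\sigma_{z,m}),
\]
although for some $z$ we have $M\models\sigma_{z,m}$ for all $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $\NFCP$ fails for $V,r,n,k$. By countable choice there are sets
\[
\Sigma_m=\{(\varphi_{m,j},\alpha_{m,j}):j<l_m\}\qquad(m\in\NN)
\]
of conditions of size at most $n$ such that $\Sigma_m$ is not $k$-solvable, while any $m$ of its members are $m$-solvable. We replace the indices $m$ and $j$ by reals that name them, and then apply overspill.

For reals $y,x$, a variable $v$ and a point $w$ of its sort, consider
\[
B(w,v,y,x):\equiv\Box_{m,j,p}\Bigl(N(y,m)\wedge N(x,j)\to\apx{d(w,\alpha_{m,j}(v)^{[n]})}{p}\le2^{-p}\Bigr).
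\]
A real names at most one number. So Lemma~\ref{lem:box}(2) shows that $N(y,m)\wedge N(x,j)$ implies $B(\alpha_{m,j}(v)^{[n]},v,y,x)$. Here and in the rest of the proof, that rule is applied only to implications which are provable outright, with the sequences as free variables.

Let $\alpha(y,x)(v)$ be the term that witnesses $\exists^nw\,B(w,v,y,x)$ by \eqref{eq:phi}. If $N(y,m)\wedge N(x,j)$, then $\alpha(y,x)(v)$ is at distance $0$ from $\alpha_{m,j}(v)^{[n]}$, by Lemma~\ref{lem:box}(1). Similarly, let $\varphi(y,x)$ be the least $e\le n$ with
\[
\Box_{m,j}\bigl(N(y,m)\wedge N(x,j)\to e=\varphi_{m,j}\bigr),
\]
and $0$ if there is none. If $N(y,m)\wedge N(x,j)$ and $j<l_m$, then the condition $C(y,x):=(\varphi(y,x),\alpha(y,x))$ is equivalent to $(\varphi_{m,j},\alpha_{m,j})$. Finally, put
\begin{gather*}
G(y,x):\equiv\Box_m\bigl(N(y,m)\to\exists j<l_m\,N(x,j)\bigr),\\
\Sigma(y):=\{C(y,x^{[2]}):x\text{ of type }1,\ G(y,x^{[2]})\}.
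\end{gather*}
If $y$ names $m$, then by Lemma~\ref{lem:box}, $G(y,x)$ holds exactly when $x$ names some $j<l_m$. Since $(2^{-j})^{[2]}$ names $j$, the sets $\Sigma(y)$ and $\Sigma_m$ then have the same members up to equivalence.

Let $A(y,l)$ say that $\Sigma(y)$ is not $(k+1)$-solvable and that any $l$ of its members are $l$-solvable. This formula is decidable, because members of $\Sigma(y)$, and tuples of members, are quantified by $\forall^2$. By (S1), $A(y,l)$ holds whenever $y$ names some $m>l$. Lemma~\ref{lem:os} gives $y$ with $\forall l\,A(y,l)$. By (S2), $\Sigma(y)$ is finitely solvable but not solvable. However, $\Sigma(y)=\Sigma(\Gamma,c)$ for
\[
c(x):=\alpha(y,x^{[2]}),\qquad\Gamma(e,x):\equiv G(y,x^{[2]})\wedge e=\varphi(y,x^{[2]}).
\]
This contradicts $\Sati^1$.

(2) Let $V,r,n,k$ and $(\Sigma_m)$ witness the failure of $\NFCP$ in $M$, as above. Read $z(m)$ as a finite list $\varphi_0,\dots,\varphi_{l}$ of formulas with codes at most $n$, replacing larger entries by $n$. Rename their free variables outside $V$ so that no two of the formulas share one. Let $\sigma_{z,m}$ be obtained by quantifying all free variables of
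\[
\bigwedge_{J\subseteq\{0,\dots,l\},\,|J|\le m}\Bigl(\exists_{r+2^{-m-2}}V\bigwedge_{j\in J}\varphi_j^{(m+1)}\Bigr)\ \wedge\ \forall_{r+2^{-k}}V\bigvee_{j\le l}\wneg\bigl(\varphi_j^{(k+1)}\bigr)
\]
by $\exists_n$. If $z(m)$ lists the formulas of the members of $\Sigma_{m+2}$, then $M\models\sigma_{z,m}$ by Lemma~\ref{lem:sandwich} and \eqref{eq:neg}.

Now argue in $\BB$, for arbitrary $z$. By Tarski's clauses, $\Tr$ respects the renaming of variables and satisfies \eqref{eq:neg}. So $\Tr(\sigma_{z,m})$ yields a finite set of conditions of size at most $2n+3$. By Lemma~\ref{lem:sandwich} and the first conjunct, any $m$ of them are $m$-solvable. By the same lemma, \eqref{eq:neg} and the second conjunct, the set is not $(k+3)$-solvable. This is impossible for the $m$ which $\NFCP$ provides for $V,r,2n+3,k+3$. So the claim follows from (1).
\end{proof}

\begin{example}
Let $\TT$ be the first-order theory of linear orders without a last element, with the discrete metric. Then $\BB+\Sati^1$ is inconsistent. Indeed, $\BB$ proves that for every $m$ there are $b_0<\dots<b_{m+1}$. Consider the $m+1$ conditions
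\[
b_0\le v<b_{m+1}\ \wedge\ \neg(b_j\le v<b_{j+1})\qquad(j\le m).
\]
They are instances of one formula and have no common solution, while $b_j$ solves all but the $j$-th. So $\BB$ refutes $\NFCP$.
\end{example}

The finite cover property is the only obstruction.

\begin{theorem}\label{thm:nfcp}
Let $\rho$, $\varphi_{z,n}$ and $\alpha_{z,n}$ be as in Theorem~\ref{thm:main}. From a proof
\[
\BB+\Sati^\omega\vdash\forall z^\rho\,\exists n^0\,\neg\Tr(\varphi_{z,n},\alpha_{z,n})
\]
one can extract a bar-recursive bound $\Phi(h,z^*)$ such that \eqref{eq:concl} holds, with this bound, in every $\beth_\omega$-saturated model of $\TT$ with $\NFCP$-modulus $h$.
\end{theorem}

\begin{proof}
We derive $\Sati^\omega$ from universal sentences that are true in $\Mw$ for these models. For concrete $\sigma$, let $H_\sigma$ be the following statement.
\begin{quote}
Let $V,r,n,k$ be given. Let $c$ be a $\sigma$-family, and let $g$ and $I$ map assignments to the types $0$ and $\sigma$. Let $\Sigma$ consist of the conditions $(g(u),c(I(u)))$ with $u$ of the form $w^{[r+1]}$. If all members of $\Sigma$ have size at most $n$, and any $m:=h(V,r,n,k+2)$ of them are $m$-solvable, then $\Sigma$ is $k$-solvable.
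\end{quote}
Members of $\Sigma$, and tuples of members, are quantified by $\forall^{r+1}$. So the matrix is decidable and $H_\sigma$ is universal.

Let $M$ be $\beth_\omega$-saturated with $\NFCP$-modulus $h$, and assume the hypotheses of $H_\sigma$ in $\Mw$. There $c$ is a set-theoretic function whose domain has cardinality less than $\beth_\omega$. Hence $|\Sigma|<\beth_\omega$. By the choice of $m$, every finite subset of $\Sigma$ is $(k+2)$-solvable. By Lemma~\ref{lem:sandwich}, the set
\[
\{(\varphi^{(k+1)},\alpha):(\varphi,\alpha)\in\Sigma\}
\]
is finitely solvable with radius $r+2^{-k-2}$. By saturation it has a solution, and this solution satisfies the formulas exactly. By Lemma~\ref{lem:sandwich} again, $\Sigma$ is $k$-solvable. So $H_\sigma$ holds in $\Mw$.

Next we show $\BB+H_\sigma\vdash\Sati^\sigma$. Suppose that $\Gamma$ is quantifier-free and that $\Sigma(\Gamma,c)$ is finitely solvable but not solvable. In particular, it is nonempty. So for every $u$ there are $\varphi,i,p$ with
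\begin{equation}\label{eq:fail}
\Gamma(\varphi,i)\wedge\Bigl(\apx{|u|_V}{p}>r+2^{1-p}\ \vee\ \neg\tr_p(\varphi,c(i)[u])\Bigr).
\end{equation}
By $\QFAC$, they are given by functionals $g(u)$, $I(u)$ and $P(u)$. By Lemma~\ref{lem:ub}, some $n$ bounds both $P(u)$ and the size of $(g(u),c(I(u)))$ for all $u$ of the form $w^{[r+1]}$.

The corresponding set $\Sigma$ is contained in $\Sigma(\Gamma,c)$, so it is finitely solvable. By (S2) and $H_\sigma$, it is $(n+1)$-solvable. Thus there is $w$ with $|w|_V\le r+2^{-n-1}$ and $\tr_{n+1}(\varphi,\alpha[w])$ for all $(\varphi,\alpha)\in\Sigma$. Put $u:=w^{[r+1]}$ and $p:=P(u)\le n$. Then $d_V(u,w)=0$. Hence $\apx{|u|_V}{p}\le r+2^{1-p}$, and Lemma~\ref{lem:pert} gives $\tr_p(g(u),c(I(u))[u])$. This contradicts \eqref{eq:fail}.

The theorem now follows as Theorem~\ref{thm:main} did, by applying Proposition~\ref{prop:extract} to the set of all $H_\sigma$.
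\end{proof}

\begin{corollary}
Let $\TT$ be complete, and let $M$ be a $\beth_\omega$-saturated model of $\TT$. Consider statements $\forall z^\rho\,\exists n\,\neg\Tr(\varphi_{z,n})$, where $\rho$ is concrete and admissible and the sentences $\varphi_{z,n}$ are given by a closed term of $\Aw$. The following are equivalent.
\begin{enumerate}
\item $M$ does not have the finite cover property.
\item There is $h\in\NN^\NN$ such that every such statement provable in $\BB+\Sati^\omega$ has a bound, bar-recursive in $h$, for which \eqref{eq:concl} holds in all models of $\TT$.
\item Every such statement with $\rho=1$ that is provable in $\BB+\Sati^1$ is true in $\Sw$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). Theorem~\ref{thm:nfcp} gives a bound that is valid in $M$. Let $M'$ be any model of $\TT$. If a sentence $\varphi^{(k)}$ holds in $M'$, then it holds approximately in $M$ by completeness, and hence exactly in $M$ by saturation. So the bound is valid in $M'$, which proves (2). Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:fcp}(2).
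\end{proof}

\end{document}
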